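\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wt}{{\rm wt}}
\newcommand{\dd}{{\rm d}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bbeta}{\boldsymbol\beta}

\title{Linearized multiplicity codes are MOSRD:\\a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

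\maketitle

\begin{abstract}
In this work, we give a short and self-contained proof of Mart{\'i}nez-Pe\~{n}as's theorem that linearized multiplicity codes are maximum ordered sum-rank distance (MOSRD) codes. We view the encoding map as a homomorphism of modules over the skew polynomial ring. We show that it is onto, and that the submodule generated by a codeword has dimension at most the weight of that codeword. The theorem then follows from one Euclidean division. The proof covers all parameters and all multiplicity sequences, and it needs neither the theory of P-independence nor any earlier bound on the zeros of skew polynomials.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec_intro}

A nonzero polynomial cannot have more zeros than its degree, and for this reason Reed--Solomon codes are MDS. Counting the zeros with multiplicity shows that univariate multiplicity codes are optimal for the Niederreiter-Rosenbloom-Tsfasman (NRT) metric \cite{nrt}. Counting instead the zeros of skew polynomials \cite{ore}, by the theory of Lam and Leroy \cite{lam, lam-leroy}, shows that linearized Reed--Solomon codes are optimal for the sum-rank metric \cite{linearizedRS}.

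Recently, Mart{\'i}nez-Pe\~{n}as \cite{osr} unified the two settings through the ordered sum-rank metric and linearized multiplicity codes. His main theorem \cite[Th. 3.8]{osr} states that these codes are maximum ordered sum-rank distance (MOSRD). His proof, the only one that we know of, also counts zeros, in four stages. The weight is written as a minimum of NRT weights over changes of bases \cite[Th. 3.4]{osr}. Conjugates of multiplicity sequences are introduced in order to turn vanishing entries of a codeword into multiple zeros \cite[Lemma 2.17, Props. 2.18 and 2.19]{osr}. These zeros are P-independent by the structure theorem of Lam and Leroy \cite[Th. 2.7]{osr}. Finally, their total multiplicity is bounded by \cite[Th. 7]{skew-multi}. The last two results are imported from earlier papers.

In this work, we replace all four stages by a count of dimensions. Let $ \R $ be the skew polynomial ring and let $ C : \R \longrightarrow \F_{q^m}^{r \times n} $ be the encoding map. For every nonzero $ F \in \R $, we prove that
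$$ rn = \dim C(\R) \leq \deg(F) + \dim C(\R F) \leq \deg(F) + \wt_{SR}^+(C(F)). $$
The equality is Lemma \ref{lemma_onto}, the first inequality is Euclidean division by $ F $, and the second is Lemma \ref{lemma_weight}. Both lemmas are proven from the definitions, and the only outside tools are right Euclidean division and linear algebra.

Several ingredients have precedents. Treating evaluation as a module action goes back to the pseudo-linear transformations of \cite{jacobson, leroy-pol}. The statement of Lemma \ref{lemma_onto} is not new: up to a change of coordinates, it follows from the Hermite interpolation theorem \cite[Th. 8]{skew-multi} and the results of \cite{lam, lam-leroy}. Our direct proof of it is a semilinear form of the Popov--Belevitch--Hautus eigenvector test for controllability \cite{hautus}; see \cite{bolotnikov} for the link between controllability and interpolation over division rings. Lemma \ref{lemma_weight} is modelled on the exact formulas for the sum-rank weight given by skew weights \cite{linearizedRS} and by greatest common right divisors \cite{neri, pumpluen}, and the subspace in its proof is a support space in the sense of \cite[Def. 4.3]{osr}. With multiplicities, only an inequality survives (see the Appendix), but this is all that the theorem needs.

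The paper is organized as follows. In Section \ref{sec_codes}, we recall the codes and describe their ambient space as a module. In Section \ref{sec_mosrd}, we recall the metric and prove the two lemmas and the theorem. \\

\textbf{Notation:} Throughout, $ q $ is a prime power, $ m, r, \ell, n_1, \ldots, n_\ell $ are positive integers, $ n = n_1 + \cdots + n_\ell $ and $ \F = \F_{q^m} $. We write $ [s] = \{ 1, \ldots, s \} $. Modules are left modules, and linearity and dimension refer to $ \F $ unless we say otherwise. A matrix $ X \in \F^{r \times n} $ is split into blocks $ X_i \in \F^{r \times n_i} $, for $ i \in [\ell] $, and $ X_i^{[j]} $ consists of the first $ j $ rows of $ X_i $.

\section{Linearized multiplicity codes and their ambient module} \label{sec_codes}

In this section, we recall the construction in \cite{osr} and observe that encoding is a module homomorphism.

Let $ \sigma(a) = a^q $, for $ a \in \F $, and let $ \R = \F[x;\sigma] $ be the skew polynomial ring, in which $ xa = \sigma(a)x $. The field fixed by $ \sigma $ is $ \F_q $, and its elements commute with all of $ \R $. Write $ \R_{<k} $ for the $ k $-dimensional space of skew polynomials of degree less than $ k $. Right Euclidean division \cite{ore} says that
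\begin{equation}
\R = \R_{< \deg(F)} \oplus \R F, \quad \textrm{for all nonzero } F \in \R.
\label{eq_division}
\end{equation}

\begin{definition} [\textbf{Zeros and conjugacy} \cite{lam, lam-leroy}]
For $ F \in \R $ and $ b \in \F $, the value $ F(b) \in \F $ is determined by $ F - F(b) \in \R (x-b) $. If it vanishes, $ b $ is a zero of $ F $. Two elements $ a, b \in \F $ are conjugate if $ bc = \sigma(c) a $ for some $ c \in \F^* $.
\end{definition}

Fix elements $ a_{i,j}, \beta_{i,h} \in \F $, for $ i \in [\ell] $, $ j \in [r] $ and $ h \in [n_i] $, and denote these two families by $ \aaa $ and $ \bbeta $. Put
$$ a_i = a_{i,1}, \quad P_{i,0} = 1, \quad P_{i,j} = (x-a_{i,j}) \cdots (x-a_{i,1}) \quad \textrm{and} \quad P_i = P_{i,r}. $$
From now on, we assume the hypotheses of \cite[Def. 2.20]{osr}:
\begin{enumerate}
\item[(H1)] $ a_1, \ldots, a_\ell $ are nonzero and pairwise nonconjugate.
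\item[(H2)] For each $ i $, the elements $ \beta_{i,1}, \ldots, \beta_{i,n_i} $ are linearly independent over $ \F_q $.
\item[(H3)] For each $ i $, the only zero of $ P_i $ in $ \F $ is $ a_i $. In the language of \cite{skew-multi}, $ (a_{i,1}, \ldots, a_{i,r}) $ is a multiplicity sequence.
\end{enumerate}

\begin{definition} [\textbf{Hasse derivatives} \cite{skew-multi}]
By (\ref{eq_division}), the classes of $ P_{i,0}, \ldots, P_{i,r-1} $ form a basis of $ \R / \R P_i $. The Hasse derivatives $ D_{i,1}(G), \ldots, D_{i,r}(G) \in \F $ of $ G \in \R $ are the coordinates of its class in this basis.
\end{definition}

Each $ D_{i,j} $ is a linear map, denoted by $ D_{\aaa_{i,j}} $ in \cite{osr}. Since $ P_{i,t} \in \R P_{i,j} $ for $ t \geq j $, the remainder of $ G $ on right division by $ P_{i,j} $ is $ \sum_{t=1}^j D_{i,t}(G) P_{i,t-1} $. Hence
\begin{equation}
D_{i,1}(G) = \ldots = D_{i,j}(G) = 0 \quad \Longleftrightarrow \quad G \in \R P_{i,j}.
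\label{eq_vanishing}
\end{equation}

\begin{definition} [\textbf{Linearized multiplicity codes} \cite{osr}] \label{def_codes}
For $ F = \sum_u f_u x^u \in \R $, let $ C(F) \in \F^{r \times n} $ be the matrix whose $ i $th block has, in row $ j $ and column $ h $, the entry
$$ C(F)_{i,j,h} = \sum_u f_u D_{i,j}(x^u) \sigma^u(\beta_{i,h}). $$
The linearized multiplicity codes are the spaces $ \M_k(\aaa,\bbeta) = C(\R_{<k}) $, for $ k \in [rn] $.
\end{definition}

In the ring $ \R $, we have $ F \beta = \sum_u f_u \sigma^u(\beta) x^u $ for $ \beta \in \F $. Thus the entries above are simply
\begin{equation}
C(F)_{i,j,h} = D_{i,j}(F \beta_{i,h}).
\label{eq_entries}
\end{equation}
That is, column $ h $ of block $ i $ lists the coordinates of $ F \beta_{i,h} $ in $ \R / \R P_i $. Reading every column as such a list of coordinates, we identify $ \F^{r \times n} $ with the $ \R $-module
$$ \V = \bigoplus_{i=1}^\ell \bigoplus_{h=1}^{n_i} \R / \R P_i . $$
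Let $ e_{i,h} \in \V $ be the class of $ 1 $ in the summand $ (i,h) $. These elements generate $ \V $ as a module, $ P_i e_{i,h} = 0 $, and (\ref{eq_entries}) becomes
\begin{equation}
C(F) = F \cdot \sum_{i=1}^\ell \sum_{h=1}^{n_i} \beta_{i,h} e_{i,h}.
\label{eq_module}
\end{equation}
In particular, $ C : \R \longrightarrow \V $ is a homomorphism of $ \R $-modules.

\section{The ordered sum-rank metric and the MOSRD property} \label{sec_mosrd}

In this section, we recall the two metrics and their Singleton bound, and then show that $ \M_k(\aaa,\bbeta) $ meets it.

\begin{definition} [\textbf{Ordered weights} \cite{osr, nrt}]
For a matrix $ Y $ over $ \F $, let $ \wt_R(Y) $ be the dimension over $ \F_q $ of the $ \F_q $-span of its columns, and let $ \wt_H(Y) $ be the number of its nonzero columns. The (positively) ordered sum-rank weight and the NRT weight of $ X \in \F^{r \times n} $ are
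$$ \wt_{SR}^+(X) = \sum_{i=1}^\ell \sum_{j=1}^r \wt_R(X_i^{[j]}) \quad \textrm{and} \quad \wt_{NRT}(X) = \sum_{i=1}^\ell \sum_{j=1}^r \wt_H(X_i^{[j]}). $$
For a nonzero linear code $ \C \subseteq \F^{r \times n} $, their minima on $ \C \setminus \{ 0 \} $ are denoted by $ \dd_{SR}^+(\C) $ and $ \dd_{NRT}(\C) $.
\end{definition}

If $ \C $ has dimension $ k \geq 1 $, then it satisfies the Singleton bounds of \cite{osr, nrt},
\begin{equation}
\dd_{SR}^+(\C) \leq \dd_{NRT}(\C) \leq rn - k + 1.
\label{eq_singleton}
\end{equation}
Indeed, the first inequality holds because $ \wt_R \leq \wt_H $. For the second, choose a nonzero $ X \in \C $ whose first $ k-1 $ entries, read row by row, vanish. The NRT weight counts the positions that hold a nonzero entry or lie below one, and none of these $ k-1 $ positions does. The code $ \C $ is called MOSRD if $ \dd_{SR}^+(\C) = rn-k+1 $, and ordered MDS if $ \dd_{NRT}(\C) = rn-k+1 $.

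Our first lemma is the only place where (H1), (H2) and (H3) are used.

\begin{lemma} [\textbf{Interpolation}] \label{lemma_onto}
The map $ C : \R \longrightarrow \V $ is onto.
\end{lemma}
\begin{proof}
Suppose that the submodule $ C(\R) $ is proper. Each summand $ \R / \R P_i $ of $ \V $ contains the chain of submodules $ \R P_{i,j} / \R P_i $, for $ j = r, \ldots, 1, 0 $, of dimensions $ 0, 1, \ldots, r $. Adding these to $ C(\R) $ one at a time, summand after summand, we reach $ \V $ in steps that raise the dimension by at most one. Hence $ C(\R) $ lies in a submodule $ \HH $ of codimension one. Write $ \equiv $ for congruence modulo $ \HH $.

We claim that
\begin{equation}
x e_{i,h} \equiv a_i e_{i,h}, \quad \textrm{for all } i \in [\ell] \textrm{ and } h \in [n_i].
\label{eq_eigen}
\end{equation}
This is clear if $ e_{i,h} \in \HH $. Otherwise $ e_{i,h} $ spans $ \V / \HH $, so $ (x-b) e_{i,h} \equiv 0 $ for some $ b \in \F $. Dividing $ P_i $ by $ x-b $, we get $ P_i(b) e_{i,h} \equiv P_i e_{i,h} = 0 $. Thus $ P_i(b) = 0 $, and $ b = a_i $ by (H3).

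Since the $ e_{i,h} $ generate $ \V $, one of them, say $ e = e_{s,t} $, lies outside $ \HH $. Write $ e_{i,h} \equiv c_{i,h} e $ with $ c_{i,h} \in \F $, so that $ c_{s,t} = 1 $. Multiplying by $ x $ and applying (\ref{eq_eigen}) on both sides gives
$$ a_i c_{i,h} = \sigma(c_{i,h}) a_s . $$
By (H1), this forces $ c_{i,h} = 0 $ for $ i \neq s $, and $ c_{s,h} = \sigma(c_{s,h}) \in \F_q $. Now (\ref{eq_module}) yields
$$ 0 \equiv C(1) \equiv \Big( \sum_{h=1}^{n_s} c_{s,h} \beta_{s,h} \Big) e . $$
The sum in parentheses is therefore zero. As $ c_{s,t} = 1 $, this contradicts (H2).
\end{proof}

The second lemma rests on the fact that a relation over $ \F_q $ among the columns of $ C(F)_i^{[j]} $ persists when $ F $ is multiplied on the left.

\begin{lemma} [\textbf{Weight and dimension}] \label{lemma_weight}
For all $ F \in \R $, we have $ \dim C(\R F) \leq \wt_{SR}^+(C(F)) $.
\end{lemma}
\begin{proof}
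Let $ X = C(F) $, and fix $ i \in [\ell] $ and $ j \in [r] $. The space
$$ \K = \{ \uu \in \F_q^{n_i} : X_i^{[j]} \uu^\intercal = 0 \} $$
has dimension $ n_i - \wt_R(X_i^{[j]}) $ over $ \F_q $. For $ \uu \in \F_q^{n_i} $, put $ \beta_\uu = \sum_h u_h \beta_{i,h} $. The $ u_h $ commute with $ \R $, so by (\ref{eq_entries}) the $ t $th entry of $ C(G)_i \uu^\intercal $ is $ D_{i,t}(G \beta_\uu) $, for every $ G \in \R $. Hence, by (\ref{eq_vanishing}),
$$ C(G)_i^{[j]} \uu^\intercal = 0 \quad \Longleftrightarrow \quad G \beta_\uu \in \R P_{i,j} . $$
If $ \uu \in \K $, then the right-hand condition holds for $ G = F $, and thus for every $ G \in \R F $. For all such $ G $, row $ j $ of $ C(G)_i $ therefore lies in the orthogonal complement of $ \K $ in $ \F^{n_i} $. This complement has dimension $ \wt_R(X_i^{[j]}) $, because an $ \F_q $-basis of $ \K $ stays independent over $ \F $. Summing over $ i $ and $ j $ gives the bound.
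\end{proof}

Combining the two lemmas, we obtain \cite[Th. 3.8]{osr}.

\begin{theorem} [\textbf{MOSRD property} \cite{osr}] \label{th_main}
For every $ k \in [rn] $, the linear code $ \M_k(\aaa,\bbeta) \subseteq \F^{r \times n} $ has dimension $ k $ and is both MOSRD and ordered MDS.
\end{theorem}
\begin{proof}
Let $ F \in \R_{<k} $ be nonzero. By Lemma \ref{lemma_onto} and (\ref{eq_division}), we have $ \V = C(\R_{<\deg(F)}) + C(\R F) $. Taking dimensions and using Lemma \ref{lemma_weight},
$$ \wt_{SR}^+(C(F)) \geq \dim C(\R F) \geq rn - \deg(F) \geq rn - k + 1 . $$
The last number is positive, so $ C $ is injective on $ \R_{<k} $ and the code has dimension $ k $. The same inequalities show that equality holds throughout (\ref{eq_singleton}).
\end{proof}

For $ r = 1 $, this is a proof from the definitions that linearized Reed--Solomon codes \cite{linearizedRS} have maximum sum-rank distance. For $ m = 1 $, it recovers the optimality of multiplicity codes \cite{nrt} with nonzero evaluation points.

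\begin{remark} [\textbf{Other fields and unequal multiplicities}]
We never used that $ \F $ is finite. The proof applies to any field with an endomorphism $ \sigma $, with the fixed field of $ \sigma $ in place of $ \F_q $. It also applies when block $ i $ has its own number of rows $ r_i $, with $ \sum_i r_i n_i $ in place of $ rn $.
\end{remark}

{\small

}

\section*{Appendix: A small example}

This example is not needed for the proof. It shows that the inequality in Lemma \ref{lemma_weight} can be strict.

Let $ q = m = r = n = 2 $ and $ \ell = 1 $, so that $ \F = \F_2(\omega) $ with $ \omega^2 = \omega + 1 $. Choose $ \bbeta = (1,\omega) $ and
$$ P_1 = (x-\omega)(x-1) = x^2 + \omega^2 x + \omega . $$
The value $ P_1(b) = b^3 + \omega^2 b + \omega $ equals $ \omega $ if $ b = 0 $, and $ \omega^2 (1+b) $ otherwise. Thus $ 1 $ is the only zero, and (H1)--(H3) hold. By Lemma \ref{lemma_onto}, there is $ F \in \R $ with
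$$ C(F) = \left( \begin{array}{cc} 1 & 0 \\ 0 & \omega^2 \end{array} \right), \quad \textrm{hence} \quad \wt_{SR}^+(C(F)) = 1 + 2 = 3 . $$
The two columns are the classes of $ 1 $ and $ \omega^2 (x-1) $ in $ \R / \R P_1 $. Since $ (x-1) \omega^2 (x-1) = \omega P_1 $, both are annihilated by $ P_1 $. Therefore $ C(\R F) $ is a quotient of $ \R / \R P_1 $, and its dimension is at most $ 2 $.

\end{document}
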